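\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Sym}{Sym}

\title[The Gorenstein Interval Conjecture by linear algebra]{A linear algebra proof of the Gorenstein\\Interval Conjecture in low socle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gorenstein Interval Conjecture (GIC) predicts that if one symmetric pair of entries of a Gorenstein Hilbert function is allowed to vary, and the others are kept fixed, then its possible values form an interval of integers. Park, Stanley and Zanello proved the GIC in socle degree $e\le 5$ and characteristic zero, by means of algebraic geometry and of earlier results on level algebras.

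In this note we deduce their theorem from two short lemmas of linear algebra. The only result we quote is Macaulay's description of Gorenstein algebras by inverse systems, and no general choices are needed. A separate addendum removes the assumption on the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, of characteristic zero except in Section \ref{any}, and let $A=A_0\oplus\dots\oplus A_e$ be a \emph{standard graded artinian $k$-algebra}, with $A_e\neq 0$. Its \emph{Hilbert function} (HF) is the vector $(1,h_1,\dots,h_e)$, where $h_i=\dim_kA_i$. One calls $h_1$ the \emph{codimension} of $A$, and $e$ its \emph{socle degree}. The algebra and its HF are \emph{Gorenstein} if the annihilator of $A_1$ in $A$ is one-dimensional.

Gorenstein HFs are classified in codimension at most three \cite{St}. In arbitrary codimension they are not known even for $e=4$, where Stanley's example $(1,13,12,13,1)$ shows that they need not be unimodal; see \cite{BGIZ,MNZ,MZ} for asymptotic results and for results in small codimension. Zanello \cite{Za} conjectured that they nevertheless have the following regularity property.

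\begin{conjecture}\label{GIC} \emph{(Gorenstein Interval Conjecture (GIC))}.
Suppose that two Gorenstein HFs of socle degree $e$ agree outside of degrees $i$ and $e-i$, and that in those degrees the first equals $b$ and the second equals $c>b$. Then replacing the entries of degrees $i$ and $e-i$ by any integer $a$ with $b<a<c$ again gives a Gorenstein HF.
\end{conjecture}

Park, Stanley and Zanello \cite{PSZ} proved the GIC for $e\le5$. Their proof has two ingredients. The first is that a form which needs all of its variables keeps this property on a general hyperplane (\cite{PSZ}, Theorem 3.4). They obtain it from Bertini's theorem, Krull's principal ideal theorem, the dimension of fibers, and a case analysis of the common factors of the partial derivatives. Over an algebraically closed field, the same fact had been shown more briefly by Buczy\'nski, Han, Mella and Teitler (\cite{BHMT}, Lemmas 20 and 21), who reduce to irreducible varieties and count dimensions on an incidence variety. The second ingredient is the case $i=2$ of the conjecture (\cite{Za}, Theorem 2.3). This rests in turn on two theorems of Iarrobino \cite{Ia1,Ia2}, on sums of powers of general linear forms and on Gorenstein quotients of level algebras of type two.

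We keep the two operations used in those papers, namely restricting a form and adding powers of linear forms to it, but we control each of them directly in a few lines. The main new point is to build the subspace from below, one vector at a time, instead of cutting down by general hyperplanes (Lemma \ref{restrict}). The model is the textbook diagonalization of a quadratic form by orthogonal complements. For the second operation, an apolarity computation of a standard kind, with one power at a time, replaces Iarrobino's theorems (Lemma \ref{add}).

The proof of the theorem of \cite{PSZ} is complete with Corollary \ref{main}. Section \ref{any}, which is not needed for it, extends the result to all fields.

\section{Inverse systems and preliminary notions}

Let $V$ be a finite-dimensional $k$-vector space, $R=\Sym V$, and $S=\Sym V^*$ the ring of polynomial functions on $V$. Letting $v\in V$ act as the directional derivative $\partial_v$ makes $S$ an $R$-module, whose product we write as $D\circ F$. For a form $F\in S_e$, set
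$$h_i(F)=\dim_k (R_i\circ F)=\dim_kR_i-\dim_k\ann(F)_i .$$
We say that $F$ is \emph{concise} if $\partial_vF\neq0$ for all nonzero $v\in V$; that is, if $h_1(F)=\dim V$. This holds vacuously when $V=0$.

Macaulay's theorem on inverse systems (see \cite{IK}, Chapter 2 and Appendix A) states that the graded artinian Gorenstein quotients of $R$ of socle degree $e$ are exactly the algebras $R/\ann(F)$ with $0\ne F\in S_e$, and that $h_i(F)=h_{e-i}(F)$. Taking $V=A_1$, we see that the Gorenstein HFs of codimension $r$ and socle degree $e$ are the vectors $(h_0(F),\dots,h_e(F))$, for $F$ concise of degree $e$ on a space of dimension $r$. In particular, they satisfy $h_2\le\dim_k R_2=\binom{r+1}2$.

We will use three immediate properties of derivatives. First, since $k$ has characteristic zero, $\partial_uF=0$ if and only if $F$ is constant on every line with direction $u$. Second, if $W\subseteq V$ is a subspace and $D\in\Sym W$, then $D\circ(F|_W)=(D\circ F)|_W$. Hence
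\begin{equation}\label{mono}
h_i(F|_W)\le h_i(F)\quad\text{for all } i.
\end{equation}
Third, an element $D\in R_i$ is a polynomial function on $V^*=S_1$, and for $L\in S_1$ and $i\le e$ we have $D\circ L^e=\frac{e!}{(e-i)!}D(L)L^{e-i}$. Thus, for $i\le e$,
\begin{equation}\label{power}
D\circ L^e=0\quad\text{if and only if}\quad D(L)=0.
\end{equation}

\section{Proof of the GIC for $e\le5$}

Our first lemma lowers $h_1$ to any desired value, and by \eqref{mono} it does so without raising $h_2$. The second raises $h_2$ by one without changing $h_1$.

\begin{lemma}\label{restrict}
Let $F$ be a concise form on $V$. For each $r=0,1,\dots,\dim V$, there is a subspace $W$ of dimension $r$ such that $F|_W$ is concise.
\end{lemma}

\begin{proof}
Starting from $W=0$, it is enough to enlarge by one dimension any $W\neq V$ on which $F$ is concise. Since $F|_W$ is concise, the subspace
$$N=\{v\in V \;:\; (\partial_vF)|_W=0\}$$
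meets $W$ only in $0$. So we can write $V=W\oplus U$ with $N\subseteq U$. There exist $w\in W$ and $u\in U$ such that
$$F(w+u)\neq F(w),$$
for otherwise $F$ would be constant along the directions of $U\ne0$, and hence not concise.

Let $W'=W\oplus ku$ and $G=F|_{W'}$. If $v\in W'$ and $\partial_vG=0$, then $v\in N\cap W'\subseteq U\cap W'=ku$. But $\partial_uG\neq0$, because $G(w+u)\ne G(w)$. Therefore $v=0$, and $G$ is concise.
\end{proof}

\begin{lemma}\label{add}
Let $F$ be a concise form of degree $e\ge4$ on a space of dimension $r$, with $h_2(F)<\binom{r+1}2$. Then there is a linear form $L$ such that $G=F+L^e$ is concise and $h_2(G)=h_2(F)+1$.
\end{lemma}

\begin{proof}
By assumption there is a nonzero $Q\in\ann(F)_2$. Take any $L$ with $Q(L)\neq0$. We claim that
$$\ann(G)_i=\{D\in\ann(F)_i\;:\;D(L)=0\}\quad\text{for } i=1,2.$$
The inclusion $\supseteq$ follows from \eqref{power}. Conversely, let $D\in\ann(G)_i$. Then $QD$ kills both $F$ and $G$, hence also $L^e$. As $\deg QD\le4\le e$, \eqref{power} gives $Q(L)D(L)=0$. Thus $D(L)=0$, and so $D\circ F=D\circ G=0$, which proves the claim.

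For $i=1$, the right side is zero, so $G$ is concise. For $i=2$, it is a hyperplane of $\ann(F)_2$, since $Q(L)\ne0$. Hence $h_2(G)=h_2(F)+1$.
\end{proof}

By symmetry, a Gorenstein HF of socle degree $4$ or $5$ has the shape
$$H_4(r,a)=(1,r,a,r,1)\qquad\text{or}\qquad H_5(r,a)=(1,r,a,a,r,1).$$

\begin{theorem}\label{region}
Let $e\in\{4,5\}$. If $H_e(s,b)$ is Gorenstein, then so is $H_e(r,a)$, for all integers $r$ and $a$ with $1\le r\le s$ and $b\le a\le\binom{r+1}2$.
\end{theorem}

\begin{proof}
Take a concise form with HF $H_e(s,b)$. By Lemma \ref{restrict} and \eqref{mono}, it restricts to a concise form with $h_1=r$ and $h_2\le b\le a$. Now apply Lemma \ref{add} until $h_2=a$.
\end{proof}

\begin{corollary}\label{main}
Conjecture \ref{GIC} is true for all $e\le5$, in every codimension.
\end{corollary}

\begin{proof}
For $e\le1$ no entry can vary. For $e=2,3$, the forms $y_1^e+\dots+y_r^e$ realize all of the vectors $(1,r,1)$ and $(1,r,r,1)$. So let $e\in\{4,5\}$; by symmetry, we may assume that $i=1$ or $2$.

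If $H_e(q,a)$ and $H_e(s,a)$ are Gorenstein and $q<r<s$, then $a\le\binom{q+1}2<\binom{r+1}2$, and we apply Theorem \ref{region} to $H_e(s,a)$. If $H_e(r,b)$ and $H_e(r,c)$ are Gorenstein and $b<a<c$, then $a<c\le\binom{r+1}2$, and we apply it to $H_e(r,b)$. In both cases, $H_e(r,a)$ is Gorenstein.
\end{proof}

\begin{remark}
Lemma \ref{restrict} holds in every degree, and it also yields the two other conclusions of \cite{PSZ}. Together with \eqref{mono}, it shows that the least value of $h_2$ in socle degree $e$ is a nondecreasing function of the codimension. Moreover, a concise form $F(y_1,\dots,y_n)$ is concise on a \emph{general} hyperplane. Indeed, by the lemma we may choose coordinates so that it is concise on $y_n=0$. The coefficients of the $n-1$ first partials of $F\left(y_1,\dots,y_{n-1},\sum_{j<n}c_jy_j\right)$ form a matrix of polynomials in $c=(c_j)$. One of its minors of size $n-1$ is nonzero at $c=0$, and therefore for general $c$.
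\end{remark}

\section{The GIC for $e\le5$ over an arbitrary field}\label{any}

Now let $k$ be any field. Macaulay's theorem remains valid with divided powers (\cite{IK}, Appendix A). That is, a form of degree $e$ is now a linear map $F:R_e\to k$, and $(D\circ F)(E)=F(DE)$. We read $\partial_vF$ as $v\circ F$, $F|_W$ as the restriction of $F$ to $\Sym^eW$, and $L^e$ as the map $D\mapsto D(L)$. Then \eqref{mono} and \eqref{power} still hold. So does Lemma \ref{add}, with the same proof, because a nonzero quadratic form takes a nonzero value over any field.

Lemma \ref{restrict}, however, can fail. In characteristic two, every linear form of the Gorenstein algebra $k[x_1,\dots,x_4]/(x_1^2,\dots,x_4^2)$ has square zero, so the corresponding quartic restricts to zero on every hyperplane. We use the following substitute.

\begin{proposition}\label{charfree}
Let $F$ be a concise form of degree $e\ge3$ on $V$, and let $1\le r\le\dim V$. Then there is a concise form $G$ of degree $e$ on a space of dimension $r$, with $h_2(G)\le h_2(F)$.
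\end{proposition}

\begin{proof}
Let $W$ be maximal among the subspaces of dimension at most $r$ on which $F$ is concise. We may assume that $d=r-\dim W>0$. Define $N$ and $U$ as in Lemma \ref{restrict}, and use bases of $W$ and $U$ as the variables of $R$. Since $F$ is concise, it is nonzero on some monomial that involves variables from $U$. Choose one that involves as few of them as possible, say $u_1,\dots,u_m$, and set $W'=W\oplus\langle u_1,\dots,u_m\rangle$ and $F'=F|_{W'}$. Call a monomial of $\Sym W'$ \emph{incomplete} if it involves some, but not all, of the $u_j$. By minimality, $F'$ vanishes on the incomplete monomials of degree $e$.

Let $\mu$ be the largest monomial with $F'(\mu)\neq0$, in a lexicographic order whose largest variable is $u_1$. Then $\mu$ involves $u_1$, and hence all of the $u_j$. The divisors of $\mu$ of any given degree are linearly independent modulo $\ann(F')$: if $c\nu$ is the smallest term of a nonzero combination $D$ of them, then $F'(D\mu/\nu)=cF'(\mu)\ne0$. Since $\ann(F')_1\subseteq N\cap W'\subseteq\langle u_1,\dots,u_m\rangle$, it follows that $F'$ is concise. The maximality of $W$ now forces $m\ge d+1\ge2$.

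Next, $\mu$ has at least $m-1$ incomplete divisors $\nu$ of degree two. For $m\ge3$, take $u_1u_2,\dots,u_1u_m$. For $m=2$, some $u_1u_2x$ divides $\mu$, and one of $u_1x$ and $u_2x$ is incomplete. The corresponding forms $\nu\circ F'$ are linearly independent and restrict to zero on $W$. Thus the restriction map to $W$, defined on $(\Sym^2W')\circ F'$, has a kernel of dimension at least $m-1\ge d$, while its image contains $(\Sym^2W)\circ (F|_W)$. We conclude that
$$h_2(F)\ge h_2(F')\ge h_2(F|_W)+d.$$
Finally, let $G=F|_W+z_1^e+\dots+z_d^e$, where the $z_j$ are new variables. Then $G$ is concise in $r$ variables, and $h_2(G)\le h_2(F|_W)+d\le h_2(F)$.
\end{proof}

\begin{corollary}
Conjecture \ref{GIC} is true for all $e\le5$, over every field.
\end{corollary}

\begin{proof}
Use Proposition \ref{charfree} instead of Lemma \ref{restrict} in the proof of Theorem \ref{region}. The proof of Corollary \ref{main} is unchanged.
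\end{proof}

\end{document}
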